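\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theor}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Multidimensional Birkhoff Theorem \\ for Bare Lagrangian Branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Birkhoff theorem of Charfi and Trifa: a bare Lagrangian brane
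whose images under a Tonelli flow converge along a sequence of positive times and along a
sequence of negative times is a Lipschitz graph, as are all its images. The proof uses no
Floer homology, spectral invariants or graph selectors, and quotes nothing from weak KAM
theory. Its only non-elementary ingredient is Gromov's theorem that a closed exact Lagrangian
in a cotangent bundle meets the zero section, which we apply to a suspension rescaled by a
slowly varying weight. The same argument shows that the limit of the images along a single
unbounded sequence of times is always a Lipschitz graph.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

By a theorem of Birkhoff \cite{Birkhoff}, an essential curve invariant under an
area-preserving twist map of the cylinder is a Lipschitz graph. Arnaud \cite{Arnaud} obtained
the corresponding statement for autonomous Tonelli flows on a cotangent bundle and Lagrangians
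Hamiltonian isotopic to the zero section. It was extended to Lipschitz Lagrangians by
Bernard--dos Santos \cite{BdS}, to exact ones by Amorim--Oh--dos Santos \cite{AOdS}, and to
time-periodic Hamiltonians by Arnaud--Venturelli \cite{AV}. Charfi \cite{Charfi} then replaced
invariance by convergence along two sequences of times. Recently, Charfi and Trifa \cite{CT}
proved the theorem in that form for \emph{bare Lagrangian branes}, which are Hausdorff limits
of exact Lagrangians taken together with their primitives.

All these higher-dimensional proofs go through a graph selector, a Lipschitz function on the
base extracted from the Lagrangian by a minimax procedure \cite{Chaperon}. For an arbitrary
exact Lagrangian, the construction used in \cite{AOdS,CT} rests on the computation of Floer
homology in cotangent bundles \cite{FSS,Nadler,Abouzaid,Kragh}. In \cite{CT}, which contains
the only earlier proof we know of the general theorem, the selector is made time-dependent and
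extended to bare branes by spectral estimates. It is then shown to calibrate the limit orbits,
to agree with the primitive along them by a nonsmooth extremal point argument, and finally to
calibrate every orbit.

In this article we dispense with the selector. We show directly that the primitive carried by
the brane increases, along any curve in the base, by at most the action of that curve. The
graph property then follows from Taylor's formula. From symplectic topology we need only that a
closed exact Lagrangian meets the zero section \cite{Gromov}, a statement that involves no
dynamics, convexity or action values.

\subsection{Main Results}

Let $M$ be a closed connected manifold and $\pi : T^*M \to M$ its cotangent bundle, with
Liouville form $\lambda = p\,dq$. Points of $J^1M = T^*M \times \R$ are written $(q,p,z)$, and
a \emph{vertical translation} adds a constant to $z$. The following notions come from \cite{CT}.

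\begin{defi}
\begin{enumerate}
\item A \emph{compact bare brane} $(\cK,h)$ is a non-empty compact set $\cK \subset T^*M$
with a continuous function $h : \cK \to \R$. Its \emph{graph} is
$\{(x,h(x)) \mid x \in \cK\} \subset J^1M$.
\item Compact bare branes \emph{brane-converge} if their graphs converge, in the Hausdorff
topology, to the graph of a compact bare brane. We write $[h]$ for $h$ modulo additive
constants. Classes $(\cK_k,[h_k])$ brane-converge if the $(\cK_k,h_k+c_k)$ do for some
constants $c_k$.
\item A \emph{Lagrangian brane} $(\cL,h)$ is a closed Lagrangian submanifold $\cL$, of class
at least $C^1$, with a function $h$ such that $\lambda|_{\cL} = dh$. A \emph{bare Lagrangian
brane} is a brane-limit of Lagrangian branes. This property depends only on $(\cL,[h])$.
\end{enumerate}
\end{defi}

Let $\T^1 = \R/\Z$, and let $H : \T^1 \times T^*M \to \R$ be a \emph{Tonelli Hamiltonian}: it
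is $C^2$, it is superlinear with positive definite Hessian on each fibre, and its flow
$\phi_H^{s,t}$ is complete. The equations
\begin{equation} \label{eq:flow}
\dot q = \partial_p H, \qquad \dot p = -\partial_q H, \qquad \dot z = p \cdot \partial_p H - H
\end{equation}
define a $C^1$ flow $\Phi^{s,t}$ on $J^1M$. It lifts $\phi_H^{s,t}$, commutes with vertical
translations, and satisfies $\Phi^{s+1,t+1} = \Phi^{s,t}$. If $\Gamma$ is the graph of a
compact bare brane $(\cL,h)$, then
\[ \Gamma_t := \Phi^{0,t}(\Gamma) \]
is the graph of a compact bare brane $(\cL_t,h_t)$ with $\cL_t = \phi_H^{0,t}(\cL)$. The
family $(\cL_t,h_t)_{t \in \R}$ is the \emph{variational brane} of $(\cL,h)$.

The theorem we reprove is the main result of \cite{CT}.

\begin{theor}[Charfi--Trifa] \label{thm:main}
Let $H$ be a Tonelli Hamiltonian and $(\cL,[h])$ a bare Lagrangian brane. Suppose that there
are real sequences $t_k \to +\infty$ and $s_k \to -\infty$ such that each of
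$(\cL_{t_k},[h_{t_k}])$ and $(\cL_{s_k},[h_{s_k}])$ brane-converges to a compact bare brane.
Then $\cL_t$ is a Lipschitz graph over $M$ for every $t \in \R$.
\end{theor}

Both \cite{Charfi} and \cite{CT} ask what happens when only one direction of time is
controlled. Our estimates give the following with little extra work.

\begin{theor}[One-sided convergence] \label{thm:onesided}
Let $H$ be a Tonelli Hamiltonian and $(\cL,[h])$ a bare Lagrangian brane. Suppose that
$(\cL_{t_k},[h_{t_k}])$ brane-converges to a compact bare brane $(\cL^\infty,[h^\infty])$,
where $t_k \to +\infty$ or $t_k \to -\infty$. Then $\cL^\infty$ is a Lipschitz graph over $M$.
In particular, a bare Lagrangian brane that is recurrent in one direction of time is a
Lipschitz graph.
\end{theor}

\begin{rem}
Some input from symplectic topology is needed. The unit cotangent bundle with $h=0$ is a
compact bare brane, and its class is fixed by the geodesic flow since $h_t = t/2$. It is not a
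graph.
\end{rem}

\subsection{Proof Sketch and Structure of the Article}

If $\Gamma_t$ were the $1$-jet of a solution $u$ of $\partial_t u + H = 0$, then above any curve
$\gamma$, and for any compactly supported weight $f(t) \geq 0$, the quantity
\[ f\,(p \cdot \dot\gamma - H) + f' z \]
would be the derivative of $f(t)\,u(t,\gamma(t))$, and would have integral zero. In Section
\ref{sec:inequality} we deduce from Gromov's theorem that, for every bare Lagrangian brane,
any upper bound for this quantity has non-negative integral.

In Section \ref{sec:domination} we let $\gamma$ follow one orbit of the brane, cross over along
an arbitrary curve, and then follow a second orbit. The weight rises slowly from $0$ to $1$
near the times $s_k$, and falls slowly back to $0$ near the times $t_k$. Strict convexity makes
the other points of the brane above $\gamma$ negligible, and the inequality becomes the action
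bound announced above. Section \ref{sec:proof} derives the two theorems from it.

Several ingredients are borrowed. The Lagrangian suspension is classical, and was used for
this problem in \cite{AV}. Testing Gromov's theorem on a function whose critical points lie in
a small ball is the standard way to show that an exact Lagrangian meets every fibre; to our
knowledge it goes back to Lalonde and Sikorav \cite{LS}. Proposition \ref{prop:inequality} is
in the spirit of their work, and of the non-existence of positive Legendrian loops \cite{CFP}.
Strict convexity enters Lemma \ref{lem:fibre} for the same reason as it enters the extremal
point arguments of \cite{BdS,AV,CT}. Lemma \ref{lem:graph} is the argument behind Mather's
graph theorem \cite{Mather}, in the form given by Fathi \cite{Fathi}; we include its proof.
What we believe to be new is the weight $f$, and the use of its slow variation in place of a
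graph selector.

\section{An Integral Inequality for Bare Lagrangian Branes} \label{sec:inequality}

\subsection{Gromov's Intersection Theorem}

\begin{theo}[{Gromov \cite[\S 2.3]{Gromov}; see also \cite[Theorem A]{Biran}}] \label{thm:gromov}
Let $N$ be a closed manifold and $\Lambda \subset T^*N$ a non-empty closed embedded exact
Lagrangian submanifold. Then $\Lambda$ meets the graph of $dF$ for every smooth function
$F : N \to \R$.
\end{theo}

The usual statement has $F=0$, and translation by $-dF$ gives the general case. Since $H$ is
only $C^2$, we apply the theorem to a $C^1$ submanifold, which is allowed by the standard
smoothing. Indeed, cover $\Lambda$ by finitely many Darboux charts in which it is the graph of
the differential of a $C^2$ function, and regularize these functions one after the other by
$C^2$-small compactly supported changes. This gives smooth embedded exact Lagrangians
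arbitrarily close to $\Lambda$, and missing the graph of $dF$ is an open condition.

\subsection{The Weighted Suspension}

\begin{prop} \label{prop:inequality}
Let $(\cL,h)$ be a bare Lagrangian brane and $\gamma : \R \to M$ a $C^1$ curve. Let
$f : \R \to [0,+\infty)$ be smooth and $m : \R \to \R$ continuous, both with compact support.
Assume that
\begin{equation} \label{eq:hyp}
f(t)\big(p \cdot \dot\gamma(t) - H(t,q,p)\big) + f'(t)\,z \leq m(t)
\end{equation}
for all $t \in \R$ and all $(q,p,z) \in \Gamma_t$ with $q = \gamma(t)$. Then
$\int_\R m \geq 0$.
\end{prop}

\begin{proof}
Suppose that $\int_\R m < 0$.

\medskip
\noindent\textit{Step 1. (Closing up time).}
Choose $T$ so that $f$ and $m$ are supported in $(-T,T)$. View $[-T,T]$ as an arc of the circle
$\bS = \R/4T\Z$, and extend $f$ and $m$ to $\bS$ by zero. Choose a smooth map
$\tau : \bS \to \R$ with $\tau(\theta) = \theta$ on this arc. Since $m$ has negative mean, there
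is a smooth function $w : \bS \to \R$ with $w' > m$. Below, $f$, $\tau$, $w$ and their
derivatives are evaluated at $\theta \in \bS$, and $H$ at $(\tau,q,p)$. For every $\theta$,
\begin{equation} \label{eq:strict}
f\tau' \big(p \cdot \dot\gamma(\tau) - H\big) + f'z < w'
\qquad \text{whenever } (q,p,z) \in \Gamma_\tau \text{ and } q = \gamma(\tau).
\end{equation}
On the arc this follows from \eqref{eq:hyp}, and elsewhere it reads $0 < w'$.

By compactness, the strict inequality \eqref{eq:strict} survives a small change of $\gamma$ in
the $C^1$ topology, the addition of a small constant to $f$, and a small change of $\Gamma$ in
the Hausdorff topology. Otherwise, points violating it for smaller and smaller changes would
accumulate on a point violating it for the original data. We may therefore assume that
\eqref{eq:strict} holds with $\gamma$ smooth, $f>0$ on all of $\bS$, and $(\cL,h)$ a Lagrangian
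brane.

\medskip
\noindent\textit{Step 2. (An exact Lagrangian).}
Regard $(q,p,z) = \Phi^{0,t}(x,h(x))$ as a $C^1$ function of $(x,t) \in \cL \times \R$. Then
\begin{equation} \label{eq:cartan}
dz = p\,dq - H\,dt.
\end{equation}
In the direction of $t$ this is \eqref{eq:flow}. Along $\cL$, it holds at $t=0$, and
$\Phi^{0,t}$ preserves $dz - p\,dq$ by the first variation formula for the action. Now set
$t = \tau(\theta)$ and consider the map
\[
\cL \times \bS \longrightarrow T^*M \times T^*\bS = T^*(M \times \bS), \qquad
(x,\theta) \longmapsto \big(q,\ fp\,;\ \theta,\ f'z - f\tau' H\big).
\]
It is an embedding, because $f>0$ and each $\phi_H^{0,t}$ is a diffeomorphism. By
\eqref{eq:cartan}, it pulls the Liouville form back to
\[ fp\,dq + (f'z - f\tau' H)\,d\theta = f\,dz + z\,df = d(fz). \]
Its image $\Lambda$ is thus a closed exact Lagrangian submanifold of $T^*(M \times \bS)$.

\medskip
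\noindent\textit{Step 3. (An exact graph that misses it).}
Let $X_t$ be a smooth time-dependent vector field on $M$ with $X_t(\gamma(t)) = \dot\gamma(t)$.
Its flow $\psi_t$ sends $\gamma(0)$ to $\gamma(t)$. By \eqref{eq:strict} and compactness,
$\gamma(0)$ has an open neighbourhood $U$ such that, for every $\theta$,
\begin{equation} \label{eq:tube}
f\tau' \big(p \cdot X_\tau(q) - H\big) + f'z < w'
\qquad \text{whenever } (q,p,z) \in \Gamma_\tau \text{ and } q \in \psi_\tau(U).
\end{equation}
Let $g : M \to \R$ be a smooth function whose critical points all lie in $U$. To get one, take a
Morse function and move its finitely many critical points into $U$ by a diffeomorphism of the
connected manifold $M$. The functions $g_t = g \circ \psi_t^{-1}$ satisfy
$\partial_t g_t = -dg_t \cdot X_t$, and $dg_t$ does not vanish outside $\psi_t(U)$.

For $C>0$, apply Theorem \ref{thm:gromov} to $\Lambda$ and
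$F(q,\theta) = Cg_{\tau(\theta)}(q) + w(\theta)$. We obtain $\theta \in \bS$ and
$(q,p,z) \in \Gamma_\tau$ such that
\[
fp = C\,dg_\tau(q) \qquad \text{and} \qquad
f'z - f\tau' H = -C\tau'\,dg_\tau(q) \cdot X_\tau(q) + w'.
\]
Since $fp$ is bounded on $\Lambda$, the first equation forces $q \in \psi_\tau(U)$ when $C$ is
large. Substituting it into the second gives $f\tau'(p \cdot X_\tau(q) - H) + f'z = w'$, which
contradicts \eqref{eq:tube}.
\end{proof}

\begin{cor} \label{cor:onto}
If $(\cL,h)$ is a bare Lagrangian brane, then $\pi(\cL_t) = M$ for all $t \in \R$.
\end{cor}

\begin{proof}
If $\cL_{t_0}$ misses the fibre over $q$, so does $\cL_t$ for $t$ near $t_0$. Then
\eqref{eq:hyp} holds with $\gamma \equiv q$, $f = 0$, and a non-zero function $m \leq 0$
supported near $t_0$. This contradicts Proposition \ref{prop:inequality}.
\end{proof}

\section{Domination of the Primitives} \label{sec:domination}

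Let $L(t,q,v) = \max_p \{p \cdot v - H(t,q,p)\}$ be the Legendre transform of $H$. It is $C^2$,
and along a solution of \eqref{eq:flow} we have
\begin{equation} \label{eq:EL}
p = \partial_v L(t,q,\dot q), \qquad \dot p = \partial_q L(t,q,\dot q), \qquad
\dot z = L(t,q,\dot q).
\end{equation}
The \emph{action} of a $C^1$ curve $\zeta : [a,b] \to M$ is
$A(\zeta) = \int_a^b L(t,\zeta,\dot\zeta)\,dt$. For $p,p' \in T_q^*M$, set
\[
G(t,q,p,p') = L(t,q,v) + H(t,q,p') - p' \cdot v, \qquad \text{where } v = \partial_p H(t,q,p).
\]
This function is continuous, $1$-periodic in $t$ and non-negative. By strict convexity it
vanishes only when $p' = p$.

Throughout this section, $(\cL,h)$ is a bare Lagrangian brane, and $\cT \subset \R$ is a
non-empty set of times such that every sequence in $\{(\cL_t,[h_t]) \mid t \in \cT\}$ has a
brane-convergent subsequence. We put $W = \cT + [0,1]$.

\subsection{Oscillation along the Fibres}

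\begin{lem} \label{lem:fibre}
There is a continuous function $\eta : [0,+\infty) \to [0,+\infty)$, tending to $0$ at
infinity, such that
\[ |z' - z| \leq \eta(r) + r\,G(t,q,p,p') \]
for all $r \geq 0$, all $t \in W$, and all pairs $(q,p,z), (q,p',z') \in \Gamma_t$ above the
same point $q$.
\end{lem}

\begin{proof}
Take any sequence of such pairs, at times $\sigma_j + \delta_j$ with $\sigma_j \in \cT$ and
$\delta_j \in [0,1]$. After extraction, $\sigma_j \to \sigma$ modulo $1$, $\delta_j \to \delta$,
and suitable vertical translates of $\Gamma_{\sigma_j}$ converge to the graph $\Gamma'$ of a
compact bare brane. By continuity and periodicity of $\Phi$, the same translates of
$\Gamma_{\sigma_j+\delta_j}$ converge to $\Phi^{\sigma,\sigma+\delta}(\Gamma')$, which is again
the graph of a compact bare brane. After a further extraction, the translated pairs converge to
a pair in this graph. If $G$ vanishes on the limit pair, then its two points have the same $p$,
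and hence the same $z$.

It follows that $G$ and $|z'-z|$ are bounded on the set of all pairs, and that for each
$\varepsilon > 0$ there is $c>0$ such that $G < c$ implies $|z'-z| \leq \varepsilon$. Define
$\eta(r) = \sup\,(|z'-z| - rG)$, the supremum being over all pairs. This function is finite and
Lipschitz. It is non-negative because the two points of a pair may coincide. Finally,
$\eta(r) \leq \max\{\varepsilon,\ \eta(0) - rc\}$, so $\eta(r) \to 0$ as $r \to +\infty$.
\end{proof}

Since $\eta$ is bounded and tends to $0$ at infinity,
\begin{equation} \label{eq:eps}
\varepsilon_n := 2\int_0^1 \eta(n\xi)\,d\xi \longrightarrow 0 \qquad \text{as } n \to +\infty.
\end{equation}

\subsection{A Slowly Varying Weight}

\begin{prop} \label{prop:domination}
Let $a<b$ and $n \geq 1$. Assume that $W$ contains $2n$ disjoint intervals of length $1$ on each
side of $[a,b]$. Let $x \in \cL_a$ and $y \in \cL_b$, and let $\zeta : [a,b] \to M$ be a $C^1$
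curve from $\pi(x)$ to $\pi(y)$. Then
\[ h_b(y) - h_a(x) \leq A(\zeta) + \varepsilon_n. \]
\end{prop}

\begin{proof}
Let $(q_t,p_t,z_t) \in \Gamma_t$ denote the orbit of $(x,h_a(x))$ for $t \leq a$, and the orbit
of $(y,h_b(y))$ for $t \geq b$. Let $\gamma$ be equal to $\zeta$ on $[a,b]$ and to $q_t$
elsewhere. We may assume that $\gamma$ is $C^1$, since the velocities of $\zeta$ at its
endpoints can be adjusted with an arbitrarily small change of action. Write
$\ell(t) = L(t,\gamma(t),\dot\gamma(t))$. By \eqref{eq:EL}, $\dot z_t = \ell(t)$ outside $[a,b]$.

Choose a smooth weight $f$ that increases from $0$ to $1$ before $a$ and decreases from $1$ to
$0$ after $b$. We let it change by $1/(2n)$ on each of the given intervals, with
$|f'| \leq 1/n$, and keep it locally constant elsewhere. Set
\[ m = f\ell + f'z_t + |f'|\,\eta(nf), \]
where $f'z_t$ is read as $0$ on $[a,b]$. This function is continuous with compact support.

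Let us check \eqref{eq:hyp} at a point $(q,p,z) \in \Gamma_t$ with $q = \gamma(t)$. If
$f'(t) = 0$, it follows from $p \cdot \dot\gamma - H \leq \ell$. Otherwise $t$ lies in
$W \setminus [a,b]$, and $p \cdot \dot\gamma - H = \ell - G$ with $G = G(t,q_t,p_t,p)$. Lemma
\ref{lem:fibre} with $r = nf(t)$ then gives
\begin{align*}
f\,(p \cdot \dot\gamma - H) + f'z &= f\ell + f'z_t + f'(z - z_t) - fG \\
&\leq f\ell + f'z_t + |f'|\,\eta(nf) + \big(n|f'| - 1\big) fG \ \leq\ m.
\end{align*}

By Proposition \ref{prop:inequality}, $\int_\R m \geq 0$. Outside $[a,b]$, the term
$f\ell + f'z_t$ is the derivative of $fz_t$, while on $[a,b]$ we have $m = \ell$. As $f$ is
monotone on each side, the substitution $\xi = f(t)$ shows that $|f'|\,\eta(nf)$ has integral
$\varepsilon_n$. Hence
\[ 0 \leq \int_\R m = h_a(x) + A(\zeta) - h_b(y) + \varepsilon_n. \qedhere \]
\end{proof}

\section{Proof of the Main Theorem} \label{sec:proof}

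\subsection{From Domination to the Graph Property}

We call the variational brane $(\cK_t,h_t)$ of a compact bare brane \emph{dominated} if
\begin{equation} \label{eq:dominated}
h_b(y) - h_a(x) \leq A(\zeta)
\end{equation}
for all $a<b$, all $x \in \cK_a$ and $y \in \cK_b$, and all $C^1$ curves $\zeta : [a,b] \to M$
from $\pi(x)$ to $\pi(y)$.

\begin{lem} \label{lem:graph}
If $(\cK_t,h_t)$ is dominated and each $\cK_t$ projects onto $M$, then each $\cK_t$ is a
Lipschitz graph over $M$.
\end{lem}

\begin{proof}
Fix $t$. Identify a neighbourhood of an arbitrary point of $M$ with $B_5$, where $B_r$ is the
open Euclidean ball of radius $r$ centred at $0$. Since $\cK_t$ is compact, there is $\delta>0$
such that the orbits through its points above $B_1$ stay above $B_2$, with uniformly bounded
speed, during $[t-\delta,t+\delta]$.

Let $x = (q,p)$ and $x' = (q',p')$ be points of $\cK_t$ above $B_1$, and put $e = q' - q$. Let
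$(q_s,p_s,z_s)$ be the orbit through $(x,h_t(x))$ at time $t$. The curve
$s \mapsto q_s + (1 - |s-t|/\delta)\,e$ stays in $B_4$ for $|s-t| \leq \delta$ and passes through
$q'$ at time $t$. Denote by $\zeta_-$ and $\zeta_+$ its restrictions to $[t-\delta,t]$ and
$[t,t+\delta]$. Expand $L$ to second order along $q_s$. By \eqref{eq:EL}, the first order term
is the derivative of $p_s \cdot (1 - |s-t|/\delta)\,e$. Together with \eqref{eq:dominated}, this
gives
\begin{align*}
h_t(x') - z_{t-\delta} &\leq A(\zeta_-) \leq z_t - z_{t-\delta} + p \cdot e + C|e|^2, \\
z_{t+\delta} - h_t(x') &\leq A(\zeta_+) \leq z_{t+\delta} - z_t - p \cdot e + C|e|^2,
\end{align*}
with $C$ independent of $x$ and $x'$. Since $z_t = h_t(x)$, we obtain
\begin{equation} \label{eq:taylor}
\big| h_t(x') - h_t(x) - p \cdot (q'-q) \big| \leq C|q'-q|^2.
\end{equation}

Now suppose that $q,q' \in B_{1/3}$. For $|v| \leq 2/3$, pick $x'' \in \cK_t$ above $q'+v$.
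Applying \eqref{eq:taylor} to the pairs $(x,x')$, $(x',x'')$ and $(x,x'')$ yields
\[ |(p'-p) \cdot v| \leq C\big(|e|^2 + |v|^2 + |e+v|^2\big). \]
If $e = 0$, letting $v \to 0$ gives $p' = p$. Otherwise, the supremum over $|v| = |e|$ gives
$|p'-p| \leq 6C|q'-q|$. Thus $\cK_t$ is a Lipschitz graph above $B_{1/3}$, and we conclude by
compactness of $M$.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $\cT = \{t_k\}_k \cup \{s_k\}_k$ satisfies the assumption of Section
\ref{sec:domination}. It is unbounded in both directions, so Proposition \ref{prop:domination}
applies for all $a<b$ and all $n$. By \eqref{eq:eps}, the variational brane $(\cL_t,h_t)$ is
dominated. Each $\cL_t$ projects onto $M$ by Corollary \ref{cor:onto}, and is therefore a
Lipschitz graph by Lemma \ref{lem:graph}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:onesided}]
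After extraction, $t_k \to \sigma$ modulo $1$. Take $\cT = \{t_k\}_k$, and let
$(\cL^\infty_t,h^\infty_t)$ be the variational brane of $(\cL^\infty,h^\infty)$ for the Tonelli
Hamiltonian $H(\sigma+t,q,p)$. By continuity and periodicity of $\Phi$, there are constants $c_k$
such that $(\cL_{t_k+t},h_{t_k+t}+c_k)$ brane-converges to $(\cL^\infty_t,h^\infty_t)$ for every
$t$. By Corollary \ref{cor:onto}, each $\cL^\infty_t$ projects onto $M$.

Fix $a<b$, points $x \in \cL^\infty_a$ and $y \in \cL^\infty_b$, and a $C^1$ curve $\zeta$ on
$[a,b]$ joining their projections. Choose $x_k \in \cL_{t_k+a}$ and $y_k \in \cL_{t_k+b}$ with
\[
(x_k,h_{t_k+a}(x_k)+c_k) \to (x,h^\infty_a(x)), \qquad
(y_k,h_{t_k+b}(y_k)+c_k) \to (y,h^\infty_b(y)),
\]
and curves $\zeta_k$ from $\pi(x_k)$ to $\pi(y_k)$ that converge to $\zeta$ in the $C^1$
topology. Given $n$, the set $W$ contains $2n$ disjoint unit intervals on each side of
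$[t_k+a,t_k+b]$ once $k$ is large. Apply Proposition \ref{prop:domination} to $x_k$, $y_k$ and
$\zeta_k(\cdot - t_k)$, then let $k \to +\infty$ and $n \to +\infty$ in this order. This shows
that $(\cL^\infty_t,h^\infty_t)$ is dominated for the shifted Hamiltonian, and Lemma
\ref{lem:graph} concludes the proof.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{AOdS18}

\bibitem[Abo12]{Abouzaid} M.~Abouzaid. Nearby Lagrangians with vanishing Maslov class are
homotopy equivalent. \emph{Invent. Math.} 189 (2012), 251--313.

\bibitem[AOdS18]{AOdS} L.~Amorim, Y.-G.~Oh and J.~O.~dos Santos. Exact Lagrangian submanifolds,
Lagrangian spectral invariants and Aubry--Mather theory. \emph{Math. Proc. Cambridge Philos.
Soc.} 165 (2018), 411--434.

\bibitem[Arn10]{Arnaud} M.-C.~Arnaud. On a theorem due to Birkhoff. \emph{Geom. Funct. Anal.}
20 (2010), 1307--1316.

\bibitem[AV17]{AV} M.-C.~Arnaud and A.~Venturelli. A multidimensional Birkhoff theorem for
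time-dependent Tonelli Hamiltonians. \emph{Calc. Var. Partial Differential Equations} 56
(2017), Paper No.~122.

\bibitem[BdS12]{BdS} P.~Bernard and J.~O.~dos Santos. A geometric definition of the
Ma\~n\'e--Mather set and a theorem of Marie-Claude Arnaud. \emph{Math. Proc. Cambridge Philos.
Soc.} 152 (2012), 167--178.

\bibitem[Bir02]{Biran} P.~Biran. Geometry of symplectic intersections. In \emph{Proceedings of
the International Congress of Mathematicians (Beijing, 2002)}. arXiv:math/0304260.

\bibitem[Bir22]{Birkhoff} G.~D.~Birkhoff. Surface transformations and their dynamical
applications. \emph{Acta Math.} 43 (1922), 1--119.

\bibitem[Cha91]{Chaperon} M.~Chaperon. Lois de conservation et g\'eom\'etrie symplectique.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} 312 (1991), 345--348.

\bibitem[Cha25]{Charfi} S.~Charfi. A multidimensional Birkhoff theorem for recurrent Lagrangian
submanifolds by a Tonelli Hamiltonian. arXiv:2507.14561, 2025.

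\bibitem[CT26]{CT} S.~Charfi and I.~Trifa. A multidimensional Birkhoff theorem for some $C^0$
Lagrangians. arXiv:2609.28373, 2026.

\bibitem[CFP10]{CFP} V.~Colin, E.~Ferrand and P.~Pushkar. Positive isotopies of Legendrian
submanifolds and applications. arXiv:1004.5263, 2010.

\bibitem[Fat08]{Fathi} A.~Fathi. \emph{Weak KAM Theorem in Lagrangian Dynamics}. Preliminary
version, 2008.

\bibitem[FSS09]{FSS} K.~Fukaya, P.~Seidel and I.~Smith. The symplectic geometry of cotangent
bundles from a categorical viewpoint. In \emph{Homological Mirror Symmetry}, Lecture Notes in
Phys. 757, Springer, 2009, 1--26.

\bibitem[Gro85]{Gromov} M.~Gromov. Pseudo holomorphic curves in symplectic manifolds.
\emph{Invent. Math.} 82 (1985), 307--347.

\bibitem[Kra13]{Kragh} T.~Kragh. Parametrized ring-spectra and the nearby Lagrangian
conjecture, with an appendix by M.~Abouzaid. \emph{Geom. Topol.} 17 (2013), 639--731.

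\bibitem[LS91]{LS} F.~Lalonde and J.-C.~Sikorav. Sous-vari\'et\'es lagrangiennes et
lagrangiennes exactes des fibr\'es cotangents. \emph{Comment. Math. Helv.} 66 (1991), 18--33.

\bibitem[Mat91]{Mather} J.~N.~Mather. Action minimizing invariant measures for positive
definite Lagrangian systems. \emph{Math. Z.} 207 (1991), 169--207.

\bibitem[Nad09]{Nadler} D.~Nadler. Microlocal branes are constructible sheaves. \emph{Selecta
Math. (N.S.)} 15 (2009), 563--619.

\end{thebibliography}

\end{document}
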